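# Deeply virtual meson production beyond NLO: the hard-scattering amplitude from the longitudinal structure function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that deep-inelastic scattering (DIS) determines the hard-scattering amplitude of deeply virtual meson production (DVMP) for the lowest conformal partial wave of the meson. In the conformal limit of QCD, and to all orders, this amplitude is the Wilson coefficient of $F_L$, multiplied by a ratio of gamma functions and divided by the Adler function. The known three-loop coefficient then gives the next-to-next-to-leading order (NNLO) gluon and singlet-quark amplitudes for $\rho^0$ production at any complex conformal spin, apart from one term proportional to $\beta_0$. We reduce that term to a one-loop DVMP calculation and evaluate its $j=0$ singularity. This gives the complete high-energy singularity of the NNLO amplitudes in QCD, of which only the leading pole was known. We test the relation against diagrammatic results at one and two loops.

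## 1 Introduction

Generalized parton distributions (GPDs) are extracted mainly from deeply virtual Compton scattering (DVCS) and from DVMP. The production of neutral vector mesons is especially useful at small $x_{\rm B}$, where it is dominated by the gluon GPD already at leading order (LO). Čuić, Duplančić, Kumerički and Passek-K. [1] gave corrected conformal moments of its next-to-leading order (NLO) amplitude [2,3]. They found that HERA data on DIS, DVCS and DVMP admit a common description at NLO, but not at LO. Since the NLO corrections are large [4], the next order is needed to judge the stability of this description.

The earlier work closest to ours is the following.

- The two-loop pion form factor [5,6] and the two-loop amplitudes for pion electroproduction [7] are known. Gluon GPDs do not enter them. To our knowledge, the singlet amplitudes for vector mesons have remained at NLO, see the review [8].
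- Ivanov [9] obtained the leading high-energy poles $(\alpha_s/j)^n$ of the DVMP amplitude to all orders.
- Conformal symmetry relates the amplitudes of *two-photon* processes to DIS [10]. Working at the critical point in $4-2\epsilon$ dimensions, Refs. [11] derived in this way the two-loop coefficient functions of DVCS and double DVCS, including the longitudinal one.
- It is known from QCD sum rules that the small-virtuality singularities of a current correlator factorize as if the current were a meson [12].

We combine the last two ideas and obtain a relation of Crewther type [13] for meson production. It concerns the $k=0$ wave of the meson distribution amplitude (DA), which is the only one retained in the fits of [1]. The new results are:

- an all-order formula for the quark and gluon amplitudes in the conformal limit, Eq. (13);
- the NNLO amplitudes for all $j$, Eq. (19), in which a single term $\beta_0\boldsymbol K_j$ is left unevaluated;
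- the complete singular part of the NNLO amplitudes at $j=0$, including that term, Eq. (25).

The results are given in a conformal factorization scheme. We do not calculate the regular part of $\boldsymbol K_j$ or the waves with $k>0$, and we perform no fit.

Section 2 fixes the conventions and the input. The relation is derived in Section 3. Section 4 contains the NNLO amplitudes, their high-energy limit and the checks, and Section 5 concludes.

## 2 Perturbative QCD framework

### 2.1 Form factors and conformal partial waves

Consider $\gamma_L^*(q_1)\,p(p_1)\to V_L(q_2)\,p(p_2)$, with $\mathcal Q^2=-q_1^2$, $P=p_1+p_2$ and $q=(q_1+q_2)/2$. The hard amplitudes depend neither on $t$ nor on the target. We therefore take $p_1$ and $p_2$ proportional to a light-like vector $n$.

Let $J$ be the electromagnetic current, with charge matrix $\hat e$. Let $J'=\bar\psi\gamma\tau\psi$ be the current with the flavor of the meson, with ${\rm tr}\,\tau=0$ and ${\rm tr}\,\tau^2=1$. Then $Q_V={\rm tr}(\hat e\tau)$ equals $1/\sqrt2$ for $\rho^0$. With the target spinors stripped off, the flavor singlet amplitude in the normalization of [1] is

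$$
\langle V p_2|n\!\cdot\!J|p_1\rangle=4\pi\frac{n\cdot q}{\mathcal Q}Q_V\mathcal H_V,\qquad
\mathcal H_V=\frac{C_Ff_V}{N_c\mathcal Q}\;2\sum_{j\ \rm odd}\xi^{-j-1}\sum_k\varphi_k\,\boldsymbol T_{jk}\boldsymbol H_j .\tag{1}
$$

Here $\xi=\mathcal Q^2/(2P\cdot q)$, $\varphi_0=1$, and $\boldsymbol T_{jk}$ is a row in the space $(\Sigma,{\rm G})$ of singlet quarks and gluons. In applications the sum over $j$ becomes a Mellin–Barnes integral.

All scales are set to $\mu=\mathcal Q$. With $a=\alpha_s/2\pi$ we write

$$
\boldsymbol T_{j0}=3\alpha_s\,\frac{2^{-j-1}\Gamma(2j+4)}{\Gamma(j+2)\Gamma(j+3)}\,\boldsymbol t_j,\qquad
\boldsymbol t_j=\boldsymbol t^{(0)}+a\,\boldsymbol t^{(1)}+a^2\boldsymbol t^{(2)}+\dots\tag{2}
$$

The prefactor is that of [1], rewritten with the duplication formula. In $d=4-2\epsilon$ dimensions the Born term is [3]

$$
\boldsymbol t^{(0)}(\epsilon)=\Big(\frac{1-\epsilon}{n_f},\ \frac{2}{C_F(j+3)}\Big).\tag{3}
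$$

Without an argument, $\boldsymbol t^{(0)}$ denotes its value at $\epsilon=0$.

### 2.2 Critical point and conformal scheme

We follow the signs of [1], $\beta_0=2n_f/3-11$ and $\beta_1=38n_f/3-102$. The coupling obeys $d\ln a/d\ln\mu^2=-\epsilon+\epsilon_*(a)$, where

$$
\epsilon_*(a)=\tfrac12\beta_0a+\tfrac14\beta_1a^2+\dots\tag{4}
$$

The $\overline{\rm MS}$ anomalous dimensions do not depend on $\epsilon$ and are triangular in $j$. Their diagonal blocks are the DIS matrices $\boldsymbol\gamma_j=a\boldsymbol\gamma^{(0)}+a^2\boldsymbol\gamma^{(1)}+\dots$, normalized so that $\mu\,d\boldsymbol H_j/d\mu=-\boldsymbol\gamma_j\boldsymbol H_j$ in the forward limit.

We use the *conformal scheme*. It is reached by the triangular rotation, with unit diagonal, that makes the anomalous dimensions block diagonal at fixed $a$. Both the GPD and the DA are rotated. The forward PDFs and $f_V$ are unchanged. In four dimensions the remaining mixing is proportional to the $\beta$ function, and at NLO it follows from the known one-loop rotation [14].

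The derivation rests on two published results.

1. For large $n_f$ and $\epsilon=\epsilon_*(a)$, correlators of gauge invariant operators are conformally covariant to all orders [15]. The eigenvectors of $\boldsymbol\gamma_j$ in the conformal scheme are then primary operators.
2. For a longitudinal photon, the leading-power amplitude factorizes into a hard part, a GPD and a two-parton collinear matrix element on the meson side. Soft end-point regions are power suppressed [16].

### 2.3 Input from DIS and $e^+e^-$ annihilation

Let $\boldsymbol C_{L,j}=a\boldsymbol c^{(1)}+a^2\boldsymbol c^{(2)}+a^3\boldsymbol c^{(3)}+\dots$ be the $\overline{\rm MS}$ singlet Wilson coefficient of $F_L$ at Mellin moment $N=j+1$. The $\boldsymbol c^{(m)}$ are $2^{-m}$ times the moments of the functions in [17,18].

For the current pair $J'J$, the mean squared charge is replaced by $Q_V/n_f$. The three-loop diagrams with the two currents on different quark lines (the class $fl_{11}$) are to be omitted. Their singlet part is proportional to ${\rm tr}\,\tau=0$.

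We also need the two-point function

$$
i\!\int\! d^dx\,e^{iq_2\cdot x}\langle0|T\,n\!\cdot\!J'(x)\,n\!\cdot\!J'(0)|0\rangle=(n\cdot q_2)^2\,\Pi(\mathcal Q'^2),\qquad \mathcal Q'^2=-q_2^2 .
$$

Define $D$ by $-d\Pi/d\ln\mathcal Q'^2=N_c\Gamma(1+\epsilon)D/(12\pi^2)$ at $\mathcal Q'=\mu$. The overall $\overline{\rm MS}$ factor of the Born coupling in (2) is absorbed in $\Pi$. At the critical point, scale invariance fixes the part that is non-analytic (n.a.) in $\mathcal Q'^2$:

$$
\Pi_{\rm n.a.}=\frac{N_c}{12\pi^2}\,\Gamma(\epsilon)\Big(\frac{\mu^2}{\mathcal Q'^2}\Big)^{\epsilon}D .\tag{5}
$$

At $\epsilon=0$, $D=1+d_1a+d_2a^2+\dots$ is the Adler function [19], with

$$
d_1=\tfrac32C_F,\qquad d_2=\tfrac{365}{6}-44\zeta_3-\big(\tfrac{11}{3}-\tfrac83\zeta_3\big)n_f .
$$

## 3 Meson production from the longitudinal Compton amplitude

We calculate the non-analytic part of

$$
\mathcal M=i\!\int\! d^dx\,e^{iq\cdot x}\langle p_2|T\,n\!\cdot\!J'(x/2)\;n\!\cdot\!J(-x/2)|p_1\rangle\tag{6}
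$$

for $\mathcal Q'^2\ll\mathcal Q^2$ in two ways. Until Section 3.3 we stay at the critical point.

### 3.1 Conformal operator product expansion

This step is a special case of the expansion used in [10,11]. We derive it because the projection on $n$ makes it short.

Take a twist-two primary $O$ of spin $N$ and anomalous dimension $\gamma$. Its conformal spin is

$$
h=j+2-\epsilon+\gamma/2 .\tag{7}
$$

The matrix elements of $O$ and of its total derivatives are built from $n$ alone. Since $n^2=0$, only the terms in which all indices are contracted with $x$ survive. With $z=n\cdot x$, Lorentz and scale invariance give

$$
n\!\cdot\!J'(x)\,n\!\cdot\!J(0)\supset\Big(\frac{z}{-x^2}\Big)^{\nu}z^{\,h-d+2}\sum_{m\ge0}f_m\,z^m\partial_z^mO(0),\qquad \nu=d+N-h ,\tag{8}
$$

where $O(z)$ is the light-cone component of the operator.

Now apply a special conformal transformation with parameter along $n$. It maps $z\to\Omega z$ and $x^2\to\Omega x^2$, with $\Omega=1/(1+cz)$, so $z/x^2$ is invariant. The component $n\cdot J$ transforms into itself with weight $\Omega^{d-2}$, and $O$ has weight $\Omega^{2h}$.

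The generator acts on the left side of (8) as $z^2\partial_z+(d-2)z$ at fixed $z/x^2$. On the right side it sends $\partial_z^mO(0)$ to $m(2h+m-1)\partial_z^{m-1}O(0)$. Hence

$$
(h+m)f_m=(m+1)(2h+m)f_{m+1}.
$$

The solution is $f_m=f_0\langle u^m\rangle_h/m!$. Here $\langle\dots\rangle_h$ is the average over $0<u<1$ with normalized weight $(u\bar u)^{h-1}$, and $\bar u=1-u$. The sum in (8) is therefore $f_0\langle O(uz)\rangle_h$.

The Fourier transform of $z^{N+2}(-x^2)^{-\nu}$ is proportional to $(n\cdot q)^{N+2}$ times the virtuality to the power $\nu-d/2-N-2=-h-\epsilon$. Because $(p_2-p_1)^2=0$, that virtuality is $u\mathcal Q^2+\bar u\mathcal Q'^2$.

The constant $f_0$ is fixed in the forward limit. There $n^\mu n^\nu$ projects exactly on $F_L$:

$$
\mathcal M=\frac{2Q_V}{n_f}\frac{(n\cdot q)^2}{\mathcal Q^2}\sum_j x_{\rm B}^{-j-1}\boldsymbol C_{L,j}\boldsymbol H_j .
$$

For general virtualities we thus have

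$$
\mathcal M=\frac{2Q_V}{n_f}\frac{(n\cdot q)^2}{\mathcal Q^2}\sum_j\Big(\frac{P\cdot q}{\mathcal Q^2}\Big)^{j+1}\boldsymbol C_{L,j}\,
\Big\langle\Big(u+\bar u\frac{\mathcal Q'^2}{\mathcal Q^2}\Big)^{-h-\epsilon}\Big\rangle_h\boldsymbol H_j .\tag{9}
$$

This holds for each eigenvector of $\boldsymbol\gamma_j$. From here on $h$ denotes the matrix obtained by inserting $\boldsymbol\gamma_j$ in (7).

### 3.2 The limit of small virtuality

The average in (9) equals ${}_2F_1(h+\epsilon,h;2h;1-\mathcal Q'^2/\mathcal Q^2)$. By the connection formula at unit argument, it is a power series in $\mathcal Q'^2$ plus $(\mathcal Q'^2)^{-\epsilon}$ times another power series. The leading non-analytic term is

$$
\mathcal M_{\rm n.a.}=\frac{2Q_V}{n_f}\frac{(n\cdot q)^2}{\mathcal Q^2}\,\Gamma(\epsilon)\Big(\frac{\mathcal Q^2}{\mathcal Q'^2}\Big)^{\epsilon}\sum_j(2\xi)^{-j-1}\boldsymbol C_{L,j}\frac{\Gamma(2h)}{\Gamma(h)\Gamma(h+\epsilon)}\boldsymbol H_j .\tag{10}
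$$

The same term follows from factorization. There are two leading regions.

In the first, $J'$ belongs to the hard subgraph. This contribution is Taylor expanded in $\mathcal Q'^2$ and is analytic.

In the second, $J'$ belongs to a subgraph collinear to $q_2$. It is joined to the hard subgraph by a quark–antiquark pair, since flavor excludes two gluons. This is the leading region of DVMP. Its hard part is $\boldsymbol T_{jk}$, which does not depend on the color singlet source that absorbs the pair. The only change in (1) is that $f_V\varphi_k$ is replaced by the vacuum correlator of $J'$ with the $k$-th meson operator.

In the conformal scheme that operator is a primary of spin $k+1$. Primaries of different spin have a vanishing two-point function, apart from contact terms, which are analytic. Only $k=0$ survives, and the $k=0$ operator is $n\cdot J'$ itself. The correlator is therefore $\Pi$.

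The normalization can be read off from a meson pole. It would contribute $f_V\,(n\cdot q)\langle Vp_2|n\cdot J|p_1\rangle/(m_V^2+\mathcal Q'^2)$ to $\mathcal M$, and $f_V^2/(m_V^2+\mathcal Q'^2)$ to $\Pi$. Thus

$$
\mathcal M_{\rm n.a.}=4\pi Q_V\frac{C_F}{N_c}\frac{(n\cdot q)^2}{\mathcal Q^2}\,\Pi_{\rm n.a.}\;2\sum_j\xi^{-j-1}\boldsymbol T_{j0}\boldsymbol H_j .\tag{11}
$$

The $\boldsymbol H_j$ are matrix elements of independent operators, so (10) and (11) agree term by term. Using (5), we find

$$
\boldsymbol T_{j0}=\frac{3\pi\,2^{-j-1}}{n_fC_F\,D}\;\boldsymbol C_{L,j}\,\frac{\Gamma(2h)}{\Gamma(h)\Gamma(h+\epsilon)} .\tag{12}
$$

In the normalization (2) this is our main result:

$$
\boxed{\;\boldsymbol t_j=\frac{\kappa}{a}\,\frac{\boldsymbol C_{L,j}\,\boldsymbol G_j}{D},\qquad
\boldsymbol G_j=\frac{\Gamma(2h)}{\Gamma(h)\Gamma(h+\epsilon)}\frac{\Gamma(j+2)^2}{\Gamma(2j+4)},\qquad \kappa=\frac{j+2}{2n_fC_F}\;}\tag{13}
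$$

It holds to all orders at $\epsilon=\epsilon_*(a)$. At lowest order, $\boldsymbol c^{(1)}=\big(2C_F,\ 4n_f/(j+3)\big)/(j+2)$ reproduces both entries of (3) at $\epsilon=0$, including their normalization.

The proof applies equally to nonsinglet GPDs of either signature. One uses the nonsinglet coefficient and omits $n_f$ from $\kappa$.

### 3.3 Return to four dimensions

Both sides of (13) are defined for independent $a$ and $\epsilon$. Write their difference, left minus right, as

$$
\boldsymbol X=\sum_{l,m}a^l\epsilon^m\boldsymbol X^{(l,m)} .
$$

It vanishes at $\epsilon=\epsilon_*(a)$ for large $n_f$. Each coefficient is rational in $n_f$, so it vanishes there for every $n_f$. As a formal series, $\boldsymbol X$ is then divisible by $\epsilon-\epsilon_*(a)$. In four dimensions, (13) therefore holds up to a multiple of the $\beta$ function. Explicitly,

$$
\boldsymbol X^{(1,0)}=-\tfrac12\beta_0\boldsymbol X^{(0,1)},\qquad
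\boldsymbol X^{(2,0)}=-\tfrac12\beta_0\boldsymbol X^{(1,1)}-\tfrac14\beta_0^2\boldsymbol X^{(0,2)}-\tfrac14\beta_1\boldsymbol X^{(0,1)} .\tag{14}
$$

The terms with $l=0$ need only lowest-order expressions in $d$ dimensions. These are (3), the quark loop for $D$, and the moments of the one-loop $F_L$ [20], with the gluon averaged over $d-2$ polarizations:

$$
D^{(0)}=6e^{\gamma_E\epsilon}\frac{\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)},\qquad
\kappa\,\boldsymbol c^{(1)}(\epsilon)=\boldsymbol t^{(0)}(\epsilon)\,e^{\gamma_E\epsilon}\frac{\Gamma(1-\epsilon)^2\,\Gamma(j+2+\epsilon)}{\Gamma(2-2\epsilon)\,\Gamma(j+2)} .
$$

At order $a^0$ they give $\boldsymbol X=\boldsymbol t^{(0)}(\epsilon)\,[1-\rho_j(\epsilon)]$, where

$$
\rho_j(\epsilon)=\frac{3-2\epsilon}{3(1-\epsilon)}\,\frac{\Gamma(2j+4-2\epsilon)\,\Gamma(j+2+\epsilon)}{\Gamma(2j+4)\,\Gamma(j+2-\epsilon)}=1+r_1\epsilon+r_2\epsilon^2+\dots\tag{15}
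$$

The only other quantity in (14) is $\boldsymbol K_j\equiv\boldsymbol X^{(1,1)}$. It is the $O(\epsilon)$ term of the *one-loop* DVMP amplitude, minus the corresponding term of the right side of (13).

## 4 Results and discussion

### 4.1 Hard-scattering amplitudes at NLO and NNLO

At $\epsilon=0$ we have $\boldsymbol G_j=1+s_1\boldsymbol\gamma_j+s_2\boldsymbol\gamma_j^2+\dots$, with

$$
s_1=\psi(2j+4)-\psi(j+2),\qquad s_2=\tfrac12s_1^2+\tfrac12\psi'(2j+4)-\tfrac14\psi'(j+2).\tag{16}
$$

The coefficients in (15) are

$$
r_1=\tfrac13-2s_1,\qquad r_2=\tfrac12r_1^2+\tfrac5{18}+2\psi'(2j+4).\tag{17}
$$

Equations (13)–(15) then give, in four-dimensional QCD,

$$
\boldsymbol t^{(1)}=\kappa\,\boldsymbol c^{(2)}+\boldsymbol t^{(0)}\Big[s_1\boldsymbol\gamma^{(0)}-d_1+\tfrac12\beta_0r_1\Big],\tag{18}
$$

$$
\begin{aligned}
\boldsymbol t^{(2)}={}&\kappa\,\boldsymbol c^{(3)}+\kappa\,\boldsymbol c^{(2)}\big(s_1\boldsymbol\gamma^{(0)}-d_1\big)\\
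&+\boldsymbol t^{(0)}\Big[s_1\boldsymbol\gamma^{(1)}+s_2\big(\boldsymbol\gamma^{(0)}\big)^2-d_1s_1\boldsymbol\gamma^{(0)}+d_1^2-d_2+\tfrac14\beta_1r_1+\tfrac14\beta_0^2r_2\Big]\\
&-\tfrac14\beta_0^2r_1\Big(\frac1{n_f},\,0\Big)-\tfrac12\beta_0\boldsymbol K_j .
\end{aligned}\tag{19}
$$

Every term except the last is known for complex $j$ and can be inserted in the Mellin–Barnes integral. In particular, the $C_F^2$ correction to the gluon amplitude is complete.

### 4.2 High-energy limit

The behavior at $x\gg\xi$ is governed by the poles at $j=0$. We first determine the pole of $\boldsymbol K_j$.

At one loop this pole comes from two-gluon exchange and is given by $k_\perp$ factorization in $d$ dimensions [9,21]. Let $\phi(k_\perp^2)$ be the Born impact factor divided by $k_\perp^2$ and normalized to $\phi(0)=1$. Set $M=v\bar v\mathcal Q^2$. For the asymptotic DA and for $F_L$, respectively,

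$$
\phi_V=\int_0^1\!dv\,\frac{M}{M+k_\perp^2},\qquad
\phi_L\propto\frac1{k_\perp^2}\int_0^1\!dv\,dy\,(v\bar v)^2\Big[M^{-1-\epsilon}-(M+y\bar yk_\perp^2)^{-1-\epsilon}\Big].
$$

The second expression is the squared difference of the photon wave functions $1/(l_\perp^2+M)$ at $l_\perp$ and $l_\perp+k_\perp$, integrated over $d-2$ transverse dimensions.

The transforms $I(\lambda)=\lambda\int d\ln k_\perp^2\,(k_\perp^2/\mathcal Q^2)^\lambda\phi$ are products of Euler integrals:

$$
\begin{aligned}
I_V&=\frac{\Gamma(1+\lambda)^3\,\Gamma(1-\lambda)}{\Gamma(2+2\lambda)},\\
I_L&=\frac{6\,\Gamma(1+\lambda)\Gamma(2+\epsilon-\lambda)}{(1-\lambda)\,\Gamma(2+\epsilon)}\,B(2-\lambda,2-\lambda)\,\frac{B(1+\lambda-\epsilon,1+\lambda-\epsilon)}{B(1-\epsilon,1-\epsilon)} .
\end{aligned}\tag{20}
$$

Let $C_i=C_F$ for $i=\Sigma$ and $C_i=C_A$ for $i={\rm G}$. After $\overline{\rm MS}$ subtraction, the one-loop pole relative to the gluon Born term is $2C_i\,p(\epsilon)/j$, where

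$$
p(\epsilon)=\frac1\epsilon\Big[1-\frac{e^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)}I(-\epsilon)\Big].
$$

Expanding (20) gives

$$
p_V=-2-\big(4-\tfrac12\zeta_2\big)\epsilon,\qquad p_L=-\tfrac13-\big(\tfrac{61}9-\tfrac52\zeta_2\big)\epsilon .\tag{21}
$$

The rotation to the conformal scheme does not affect the pole of $\boldsymbol K_j$. It is independent of $\epsilon$, so it enters $\boldsymbol K_j$ only through the $\epsilon$-dependent quark entry of (3). The quark row of the one-loop rotation is regular at $j=0$.

A further pole arises in $\boldsymbol G_j$ from ${}^{{\rm G}i}\gamma^{(0)}\simeq-4C_i/j$. It contributes $-2C_i\chi/j$, with

$$
\chi=2\psi(4-2\epsilon)-\psi(2-\epsilon)-\psi(2)=\tfrac53+\big(\tfrac{40}9-3\zeta_2\big)\epsilon .
$$

Since $\rho_0=1-\frac43\epsilon+\dots$, the pole of $\boldsymbol X$ at order $a$ is proportional to

$$
p_V-\rho_0\,(p_L-\chi)=\big(\tfrac{41}9-5\zeta_2\big)\epsilon+O(\epsilon^2).
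$$

The $\epsilon^0$ term cancels, as (14) requires. We obtain

$$
-\tfrac12\beta_0\,{}^iK_j={}^{\rm G}t^{(0)}\,\frac{\beta_0C_i}{j}\Big(5\zeta_2-\frac{41}9\Big)+O(j^0).\tag{22}
$$

The other terms of (19) follow from published results. Put $\hat{\boldsymbol c}^{(m)}=\boldsymbol c^{(m)}/{}^{\rm G}c^{(1)}$. For three colors, keeping only the terms needed, Refs. [17,18] give

$$
\begin{aligned}
\hat{\boldsymbol c}^{(1)}&\simeq\Big(\frac2{n_f},\,1\Big),\qquad \hat{\boldsymbol c}^{(2)}\simeq\Big(-\frac8{9j},\ -\frac2j-\frac{10}3\Big),\\
\hat{\boldsymbol c}^{(3)}&\simeq\Big(\frac{34.13}{j^2}-\frac{137.60-7.545\,n_f}{j},\ \frac{76.78}{j^2}-\frac{319.40-16.594\,n_f}{j}\Big).
\end{aligned}\tag{23}
$$

The last line comes from the $1/x$ terms in Eqs. (9) and (10) of the first paper in [18], which are exact up to rounding. The anomalous dimensions are [1,22]

$$
\boldsymbol\gamma^{(0)}\simeq\begin{pmatrix}0&-\frac43n_f\\[2pt]-\frac{16}{3j}+4&-\frac{12}j+11+\frac23n_f\end{pmatrix},\qquad
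\boldsymbol\gamma^{(1)}\simeq\frac1j\begin{pmatrix}-\frac{160}{27}n_f&-\frac{40}3n_f\\[2pt]-8+\frac{160}{27}n_f&\frac{122}9n_f\end{pmatrix}.\tag{24}
$$

The products required in (19) are

$$
\begin{aligned}
\hat{\boldsymbol c}^{(2)}\boldsymbol\gamma^{(0)}+\hat{\boldsymbol c}^{(1)}\boldsymbol\gamma^{(1)}&\simeq\Big(\frac{32}{3j^2}+\frac{160n_f-272}{27j},\ \frac{24}{j^2}+\frac{362n_f-234}{27j}\Big),\\
\hat{\boldsymbol c}^{(1)}\big(\boldsymbol\gamma^{(0)}\big)^2&\simeq\Big(\frac{64}{j^2}-\frac{832+32n_f}{9j},\ \frac{144}{j^2}-\frac{2088+80n_f}{9j}\Big).
\end{aligned}
$$

They multiply $s_1\simeq\frac56-0.07729\,j$ and $s_2\simeq0.32790-0.04342\,j$, respectively. The terms with $d_1$ add $8C_i/j$. Together with (22) and (23), the result is

$$
\boxed{\;\begin{aligned}
\frac{{}^{\rm G}t^{(2)}}{{}^{\rm G}t^{(0)}}&=\frac{144}{j^2}-\frac{507.9-32.19\,n_f}{j}+O(j^0),\\
\frac{{}^{\Sigma}t^{(2)}}{{}^{\rm G}t^{(0)}}&=\frac{64}{j^2}-\frac{223.1-14.58\,n_f}{j}+O(j^0).
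\end{aligned}\;}\tag{25}
$$

No term has been omitted from these poles.

### 4.3 Comparison with direct calculations

None of the following comparisons is used in the derivation.

**Leading poles to all orders.** At leading logarithmic accuracy the gluon coefficient of $F_L$ is proportional to $I_L(\lambda)$ at $\epsilon=0$, where $\lambda=-\gamma/2$ is the BFKL anomalous dimension [21]. At $j=0$ we have $G=\Gamma(4-2\lambda)/[6\,\Gamma(2-\lambda)^2]$. Equation (20) gives $I_LG=I_V$, which is the result of [9]. The double poles in (25) agree with its expansion.

**The $n_f$ term of the quark single pole.** This term arises only from quark loops in the two exchanged gluons. Write $I=1+I_1\lambda+I_2\lambda^2+\dots$ at $\epsilon=0$. Inserting the loops in the $k_\perp$ integral gives, in $\overline{\rm MS}$,

$$
\frac{C_F\beta_0}{j}\Big(2I_2-\frac{10}3I_1+\frac{28}9\Big).
$$

For $F_L$ this reproduces the coefficient $40.239$ of [18]. For the meson the bracket is $160/9$. Rotating the DA to the shape $(v\bar v)^{1-\epsilon_*}$ adds $2\zeta_2-14/3$. The coefficient of $n_f$ is then $\frac89(\frac{118}9+2\zeta_2)=14.58$, as in (25). This tests (22).

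**NLO singlet amplitudes.** The one-loop rotation of the GPD [14] has two parts.

The first shifts $h$ in the Born amplitudes, which are proportional to $\langle u^{-j-1}\rangle_h$ for quarks and $\langle u^{-j}\rangle_h$ for gluons. It adds $\frac12({}^\Sigma t^{(0)}w_\Sigma,\,{}^{\rm G}t^{(0)}w_{\rm G})(\boldsymbol\gamma^{(0)}-\beta_0)$, where

$$
w_\Sigma=2s_1+S_1(N)-2S_1(N+1),\qquad w_{\rm G}=2s_1+1+S_1(N)-2S_1(N+2)
$$

and $S_m$ are harmonic sums.

The second part is the matrix $\boldsymbol g$ of [14]. Its $\Sigma{\rm G}$ entry vanishes. Its ${\rm G}\Sigma$ entry adds

$$
4\sum_{l=j+2,\,j+4,\dots}\frac{2l+3}{l(l+1)(l+2)(l+3)}=\frac2{(N+1)(N+2)}
$$

to the quark amplitude. The rotation of the DA adds $(C_F+\beta_0/6)\,\boldsymbol t^{(0)}$.

Let $L=N(N+1)$ and $\omega=(L+2)/[(N-1)L(N+2)]$. The pure singlet moment of $F_L$ [17] is

$$
\frac\kappa2\,{}^{\rm pS}c^{(2)}=-\omega S_1(N)+\frac4{9(N-1)}-\frac1N-\frac1{N^2}+\frac1{N+1}+\frac1{(N+1)^2}-\frac4{9(N+2)}-\frac4{3(N+2)^2}.
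$$

Subtracting the rotation from (18), we find

$$
{}^{\rm pS}t^{(1)}_{\overline{\rm MS}}=-4\omega S_1(N)-\frac2L-\frac2{L^2}.\tag{26}
$$

This is the corrected pure singlet moment of [1] at $k=0$, for every $j$.

For the $C_F$ part of the gluon amplitude the same steps give

$$
{}^{\rm G}c^{(1,\rm F)}_{j0}=-\Big(\frac12+\frac1L\Big)\Big(4S_1(N)-\frac1L\Big)-\frac52+\frac{2S_1(N)}L+2S_{-2}(N)+\frac{8S_{-2}(N)+6}{L-6}.\tag{27}
$$

It agrees with the terms written out in [1] up to a remainder that is free of $S_1$ and vanishes at large $j$. That remainder corresponds to the addendum which [1] quotes from [2], and we have not compared it separately.

**Two loops.** The nonsinglet amplitude at $j=0$ is the asymptotic pion form factor. By the Adler sum rule, $C_{L,0}=1-C_{\rm Bj}$, where $C_{\rm Bj}$ is the coefficient of the unpolarized Bjorken sum rule [23].

Take $n_f=33/2$, so that $\beta_0=0$ and $\beta_1=107$. With $a_s=\alpha_s/4\pi$,

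$$
C_{L,0}=\tfrac83a_s\Big[1-\tfrac{19}3a_s-\tfrac19(2080-2812\zeta_3+6440\zeta_5)\,a_s^2\Big],\qquad D=1+4a_s+\tfrac43a_s^2 .
$$

Equations (18) and (19) predict

$$
t_0=1-\tfrac{31}3a_s-\tfrac19\big(3004-2812\zeta_3+6440\zeta_5\big)a_s^2 .\tag{28}
$$

The diagrammatic $\overline{\rm MS}$ result [6] is $1-\frac{47}3a_s+F_2a_s^2$, with

$$
F_2=-\tfrac{3298}9-\tfrac{200}9\zeta_2+\tfrac{964}3\zeta_3-24\zeta_4-\tfrac{6440}9\zeta_5 .
$$

Each of the two DAs is rotated by Gegenbauer coefficients $a_sb_k+O(a_s^2)$, with $k=2,4,\dots$ and [14]

$$
b_k=\frac{8C_F(2k+3)}{\ell(\ell-2)}\Big(2S_1(k+1)-1-\frac2\ell\Big),\qquad \ell=(k+1)(k+2),\qquad\sum_kb_k=\frac83 .
$$

The order $a_s$ agrees, since $-\frac{47}3+\frac{16}3=-\frac{31}3$.

The second-order rotation can be eliminated with the photon–pion form factor. Its $\overline{\rm MS}$ coefficient of $a_s^2$ is [24]

$$
F_2^\gamma=\tfrac{122}9-\tfrac{100}9\zeta_2-\tfrac{152}9\zeta_3-12\zeta_4 .
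$$

After rotation this form factor equals the polarized Bjorken coefficient times $1+\epsilon_*/3$ [10,11], whose $a_s^2$ term is $151/3$.

Let $R_k$ and $R_k^\gamma$ be the one-loop coefficients of the $k$-th Gegenbauer moment in the two form factors. The diagrammatic value of the $a_s^2$ term in (28) is then

$$
F_2-2F_2^\gamma+\tfrac{302}3+\tfrac{64}9+2Y,\qquad Y=\sum_kb_k\,(R_k-R_k^\gamma).
$$

The $\zeta_2$ and $\zeta_4$ terms cancel in $F_2-2F_2^\gamma$, and the $\zeta_5$ term matches (28). Full agreement requires $Y=-24-\frac{64}3\zeta_3=-49.64$.

We take $R_k$ from the three-flavor table in [6] and subtract its $\beta_0$ part, $9\,[2S_1(k+1)+\frac{19}6-\frac1\ell]$. With $S=S_1(k+1)$, the other coefficient is $R_k^\gamma=2C_F[2S^2-\frac92+\frac{3-4S}{2\ell}+\frac1{\ell^2}]$.

| $k$ | 2 | 4 | 6 | 8 | 10 |
|---|---|---|---|---|---|
| $b_k$ | 1.5556 | 0.4889 | 0.2196 | 0.1186 | 0.0718 |
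| $R_k-R_k^\gamma+4\zeta_3$ | −11.417 | −14.411 | −16.390 | −17.879 | −19.076 |

These five terms contribute $-31.89$, and the constant $-4\zeta_3$ contributes $-12.82$. The last four entries follow $-6.28\,S-0.1$ to within $0.03$, and extrapolating this form gives $-4.93$ for the tail. The sum is $Y\simeq-49.64$, as required.

### 4.4 Understanding the size of the corrections

- The terms with $s_1$ in (18) are exactly those produced by a change of scale. At NLO, a DVMP partial wave at $\mathcal Q^2$ is therefore the $F_L$ partial wave at $e^{-2s_1}\mathcal Q^2$, multiplied by $\kappa\,[1+a(\beta_0/6-d_1)]$ and the normalization in (2). This scale is $\mathcal Q^2/5.3$ at $j=0$ and tends to $\mathcal Q^2/4$ at large $j$.
- The large negative NLO pole has the coefficient $p_V=-\frac13-\frac53$. Only the first term is present in $F_L$. The second comes from $\boldsymbol G_j$, whose form is known to all orders.
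- For $n_f=4$ the gluon poles in (25) are $144/j^2-379/j$. The new single pole removes about a quarter of the double pole at $j=0.1$, and all of it at $j=0.38$. The leading pole alone is thus a poor estimate of the NNLO correction near the contour ${\rm Re}\,j=0.35$ used in [1]. Regular terms may also matter there.

Equation (13) relates hard amplitudes and not cross sections. The GPD moments that multiply them still depend on $\xi$ and $t$.

## 5 Conclusions

For the lowest conformal wave of the meson, the DVMP hard-scattering amplitude is determined by the longitudinal DIS coefficient and the Adler function, up to a multiple of the $\beta$ function. This gives an independent derivation of the NLO amplitudes used in [1]. It also extends them to NNLO for gluons and singlet quarks, with the $j=0$ poles determined completely.

A full NNLO fit still needs the regular part of $\boldsymbol K_j$. This requires the one-loop DVMP amplitude through order $\epsilon$, but no two-loop DVMP calculation.
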